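\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Mh}{\widehat{M}}

\title{Taking the Volume out of Boosted Hamiltonian Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the volume dependence of boosted energy levels in the magnetic deformation of the 2d Ising model. Starting from the excited-state thermodynamic Bethe ansatz, we show that the lightcone energy of a fast particle equals the vacuum energy at a reduced coupling, and that the reduction measures the infinite volume mass. The resulting mass formula has error $\CO((pR)^{-6})$ uniformly in the radius $R$, compared to $\CO((pR)^{-1})$ for the known infinite-boost relation. At zero volume it gives the $E_8$ masses from small matrices with rational entries. Using the local conserved charges, we also show that the boosted $c$-function converges to its infinite volume form at any fixed $R$.
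\end{abstract}

\tableofcontents

\section{Introduction}

The Truncated Conformal Space Approach (TCSA) \cite{YZ} computes the spectrum of a 2d QFT by diagonalizing its Hamiltonian on a circle of radius $R$. One usually wants the answer on the line. This calls for a large circle, whereas the truncation converges best on a small one, and the window between these two requirements can be narrow.

Chen, Fitzpatrick, Katz and Xin \cite{Boost} found numerically that the window widens at nonzero momentum $p$. In the Ising model, both the spectrum and the Zamolodchikov $c$-function become much less sensitive to $R$. They later found evidence \cite{EFT} that, for the magnetic deformation at $p\to\infty$, the only remaining effect of the volume is to multiply all squared masses by the vacuum expectation value of the spin $\sigma$. Fitzpatrick, Katz and Xin \cite{LC} obtained the corresponding lightcone Hamiltonian from the Dyson series, under an assumption about which OPE singularities dominate, and used it to compute accurate infinite volume observables.\footnote{A similar dependence on a vacuum expectation value was proposed for the infinite volume sine-Gordon model in \cite{Burkardt}.} These relations describe the leading order at large momentum. A TCSA computation, however, has $n\equiv pR$ of order ten, and we will see that the corrections are of order $1/n$ and depend on the state.

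The goal of this paper is to remove the volume dependence at finite momentum. We consider the magnetic deformation, with coupling $g$, on a circle of length $L=2\pi R$. Let $E_0(g)$ be the vacuum energy on this circle, and let $-\CE$ be the vacuum energy density on the line. Given an eigenvalue $E$ at momentum $p$, define $y$ and $\Mh$ by
\begin{equation}\label{eq:main}
E-p=E_0\big(g\,y^{15/16}\big),\qquad
\Mh^2=\CE L\,(1-y)\Big(E+p-\frac{E-p}{y}\Big).
\end{equation}
Our main result is that, for the state containing one particle of infinite volume mass $m_a$,
\begin{equation}\label{eq:rate}
\Mh^2=m_a^2\,\big(1+\CO(n^{-6})\big)\qquad\text{uniformly for } 0<L<\infty .
\end{equation}
Mass ratios therefore require only the boosted levels and the rest frame vacuum energy on one circle, which can be as small as we like.

The derivation takes as input the excited-state thermodynamic Bethe ansatz (TBA), which we state in section \ref{sec:setup}. The mechanism is that a fast particle changes the radius seen by the vacuum fluctuations. Absorbing a source into a shifted radius is familiar from the TBA for effective strings and the $T\overline{T}$ deformation \cite{Strings,TTbar}. Here the source is the high energy tail of the Ising $S$-matrix itself.

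In section \ref{sec:boost} we derive \eqref{eq:rate} and its multi-particle version, and recover the relation of \cite{EFT,LC} as the leading term. We then test the result at zero volume against conformal perturbation theory, which is independent of the TBA. At $n=3$, the infinite-boost relation misses $m_1^2/\CE$ by $20\%$, while \eqref{eq:main} misses it by three parts in $10^5$. Finally, we determine the large boost limit of the whole $c$-function at any fixed volume. Section \ref{sec:discussion} discusses what remains open.

\section{The Magnetic Deformation in Finite Volume}\label{sec:setup}

Throughout the paper the Hamiltonian is
\begin{equation}
H=H_0+\frac{g}{2\pi}\int_0^L dx\,\sigma(x),\qquad g>0,
\end{equation}
where $H_0$ is the Ising CFT Hamiltonian, including the Casimir energy $-\pi/(12L)$.\footnote{This constant is omitted in \cite{Boost}, and must be restored before using \eqref{eq:main}.} The vacuum energy $E_0(g,L)$ is even and concave in $g$, with a strict maximum at $g=0$. It is therefore negative and strictly decreasing for $g>0$, so \eqref{eq:main} has at most one solution $y$. We omit the argument $L$ when it is the physical length.

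Since $\sigma$ has dimension $1/8$, we have $\CE\propto g^{16/15}$. Dimensional analysis and the Hellmann--Feynman theorem give
\begin{equation}\label{eq:scaling}
E_0\big(gy^{15/16}\big)=\sqrt y\,E_0\big(g,\sqrt y L\big),\qquad
\frac{d}{dy}E_0\big(gy^{15/16}\big)=-\CE L\,\zeta\big(\sqrt y L\big),
\end{equation}
where $\zeta(L)\equiv\langle\sigma\rangle_L/\langle\sigma\rangle_\infty$ is evaluated at coupling $g$.

\subsection{The vacuum in the rest frame}

On the line there are eight particles with diagonal scattering amplitudes $S_{ab}(\theta)$ \cite{ZamE8}. Their masses form the positive eigenvector of the $E_8$ incidence matrix $I_{ab}$, with eigenvalue $2\cos\frac{\pi}{30}$. For the lightest particle,
\begin{equation}\label{eq:S11}
\log S_{11}(\theta)=i\sum_{s\ {\rm odd}}\frac{\varphi_s}{s}e^{-s\theta},\qquad
\varphi_s=4\Big(\sin\frac{2\pi s}{3}+\sin\frac{2\pi s}{5}+\sin\frac{\pi s}{15}\Big).
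\end{equation}
We need two known properties of these amplitudes. The first is that the expansion of every $\log S_{ab}$ contains only powers $s$ coprime to $30$, and that its first coefficient fixes the vacuum energy density \cite{ZamTBA,KM}:
\begin{equation}\label{eq:tail}
\log S_{ab}(\theta)=-\log S_{ab}(-\theta)=\frac{i\,m_am_b}{2\CE}\,e^{-\theta}+\CO(e^{-7\theta}),\qquad {\rm Re}\,\theta\ge1 .
\end{equation}
In particular, $m_1^2/\CE=2\varphi_1=16.199949\ldots$. The second is that the kernel $N_{ab}=\frac{i}{2\pi}\partial_\theta\log S_{ab}$, acting by convolution, satisfies \cite{ZamADE}
\begin{equation}\label{eq:universal}
N=\sum_{j\ge1}\CK^j,\qquad
(\CK w)_a(\theta)=\sum_bI_{ab}\int\frac{d\theta'}{2\pi}\,\frac{15\,w_b(\theta')}{\cosh 15(\theta-\theta')}\,.
\end{equation}
Thus $N_{ab}\ge0$.

For a set of pseudo-energies $\epsilon_a(\theta)$, write
\begin{equation}
\CL_a=\log\big(1+e^{-\epsilon_a}\big),\qquad
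J_\pm=\sum_am_a\int\frac{d\theta}{2\pi}\,e^{\pm\theta}\CL_a(\theta).
\end{equation}
The vacuum TBA \cite{ZamTBA,KM} reads $\epsilon_a=m_aL\cosh\theta+(N\CL)_a$, with $E_0=-\CE L-J_\pm$. It will be useful to extend it to a one-parameter family,
\begin{equation}\label{eq:family}
\epsilon^y_a=\frac{m_aL}{2}\big(y\,e^{\theta}+e^{-\theta}\big)+(N\CL^y)_a .
\end{equation}
The driving term equals $m_aL\sqrt y\cosh(\theta+\frac12\log y)$. Hence $\epsilon^y$ is the vacuum solution for length $\sqrt yL$, shifted in rapidity, and \eqref{eq:scaling} gives
\begin{equation}\label{eq:Jy}
\CE Ly+J^y_-=-E_0\big(gy^{15/16}\big),\qquad
\CE L+J^y_+=-\frac1yE_0\big(gy^{15/16}\big).
\end{equation}

\subsection{Excited states in boosted frames}\label{sec:TBA}

Now add particles of species $a_j$ with real rapidities $\theta_j$, and abbreviate $m_j=m_{a_j}$. The excited-state TBA equations \cite{DT,BLZ,KSV} are
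\begin{align}
\epsilon_a(\theta)&=m_aL\cosh\theta+\sum_j\log S_{aa_j}\big(\theta-\theta_j-\tfrac{i\pi}{2}\big)+(N\CL)_a(\theta),\label{eq:TBA}\\
E\pm p&=-\CE L+\sum_jm_je^{\pm\theta_j}-J_\pm,\label{eq:Ep}\\
2\pi I_j&=m_jL\sinh\theta_j+\sum_{k\ne j}\delta_{a_ja_k}(\theta_j-\theta_k)-i(N\CL)_{a_j}\big(\theta_j+\tfrac{i\pi}{2}\big),\label{eq:BY}
\end{align}
where $S_{ab}=e^{i\delta_{ab}}$ and the $I_j$ are integers. Define
\begin{equation}
u_j=\frac{m_jL}{2}e^{\theta_j},\qquad \theta_c=\min_j\theta_j-1,\qquad U=\frac{m_1L}{2}e^{\theta_c}.
\end{equation}
The $u_j$ are dimensionless lightcone momenta, and $U$ is comparable to the smallest of them. We are interested in large $U$.

In a theory with bound states, \eqref{eq:TBA}--\eqref{eq:BY} must be supplemented near $\theta=\theta_j$ by contributions from the poles of $S_{ab}$. These are the $\mu$ terms, and for a moving particle they are exponentially small in its momentum \cite{Pozsgay}.\footnote{The exponent is small for the weakly bound third particle, whose leading $\mu$ term decays like $e^{-\pi n\tan(\pi/30)}\approx e^{-0.33n}$. This particle reaches the asymptotic regime later than the first two.} The remaining contribution of the region $\theta>\theta_c$ is also exponentially small, since $m_aL\cosh\theta>U$ there. We drop both. Precisely, our input is that the levels are given by real solutions of \eqref{eq:TBA}--\eqref{eq:BY} with all integrals restricted to $\theta\le\theta_c$, up to contributions from $\theta>\theta_c$ that are exponentially small in $U$. We do not derive the TBA from the Hamiltonian.

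\section{Removing the Volume Dependence}\label{sec:boost}

The equations of the last section keep all orders in $e^{-m_1L}$, which is not small on a small circle. In this section we show that at large momentum these effects can be expressed through the vacuum energy alone.

\subsection{Obtaining infinite volume masses at finite boost}

For $\theta\le\theta_c$ we may insert \eqref{eq:tail} into the source terms of \eqref{eq:TBA}. The leading term is proportional to $m_ae^\theta$, so it combines with the driving term:
\begin{equation}\label{eq:absorbed}
\epsilon_a=\frac{m_aL}{2}\big(y_0e^{\theta}+e^{-\theta}\big)+r_a+(N\CL)_a,\qquad |r_a(\theta)|\le Ce^{7(\theta-\theta_c)},
\end{equation}
where
\begin{equation}\label{eq:y0}
y_0=1-\frac{1}{\CE L}\sum_jm_je^{-\theta_j}=1-\sum_j\frac{m_j^2}{2\CE u_j}\,.
\end{equation}
Here and below, $C$ denotes constants that depend only on the number of particles. Because the same $\CE$ appears in \eqref{eq:tail} and \eqref{eq:Ep}, the particles' own contribution to the lightcone energy is absorbed in the same way,
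\begin{equation}\label{eq:Eminus}
E-p=-\CE Ly_0-J_- .
\end{equation}
Without $r_a$ and the cutoff $\theta_c$, equation \eqref{eq:absorbed} would be \eqref{eq:family}, and \eqref{eq:Jy} would give $E-p=E_0(gy_0^{15/16})$ exactly.

The effect of the remainder needs some care. On a small circle $E_0$ hardly depends on $g$, so a small error in the energy could be a large error in $y$. In appendix \ref{app:error} we prove that this does not happen. For $U\ge U_0$, where $U_0$ depends only on the number of particles, the equation $E-p=E_0(gy^{15/16})$ has a solution, and
\begin{equation}\label{eq:bounds}
|y-y_0|\le CU^{-7},\qquad L\,|J_+-J_+^y|\le CU^{-7}
\end{equation}
for every $L$.

Combining \eqref{eq:bounds} with \eqref{eq:y0}, \eqref{eq:Ep} and \eqref{eq:Jy}, we find
\begin{equation}\label{eq:two}
1-y=\sum_j\frac{m_j^2}{2\CE u_j}+\CO(U^{-7}),\qquad
L\Big(E+p-\frac{E-p}{y}\Big)=2\sum_ju_j+\CO(U^{-7}).
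\end{equation}
The product of the left-hand sides is $\Mh^2/\CE$. In terms of the momentum fractions $x_j=u_j/\sum_ku_k$, we therefore have
\begin{equation}\label{eq:multi}
\Mh^2=\sum_j\frac{m_j^2}{x_j}+\CO\Big(\CE\,U^{-7}\sum_ju_j\Big)
\end{equation}
uniformly in $L$. The first term is the infinite volume invariant mass squared of the particles. Since $E-p<0$ and $y<1$, the second relation in \eqref{eq:two} also gives $\sum_ju_j\ge2\pi n-CU^{-7}$. For one particle $U$ is comparable to $u_1$, so the error in \eqref{eq:multi} is $\CO(\CE n^{-6})$. This establishes \eqref{eq:rate}.

The quantization conditions simplify as well. By \eqref{eq:tail} and the bound \eqref{eq:apriori}, the last term of \eqref{eq:BY} is $-m_je^{-\theta_j}J_+/(2\CE)+\CO(U^{-7})$. Using \eqref{eq:Jy} and \eqref{eq:bounds} again,
\begin{equation}
u_j+\frac{m_j^2}{4\CE u_j}\,\frac{L(E-p)}{y}+\sum_{k\ne j}\delta_{a_ja_k}\Big(\log\frac{u_jm_k}{u_km_j}\Big)=2\pi I_j+\CO(U^{-7}).
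\end{equation}
These are Bethe--Yang equations that hold on a circle of any size, with the volume entering through the single number $L(E-p)/y$.

\subsection{Comparison with the infinite boost limit}

The usual invariant mass of a level is $\mu^2=P_+(P_++2p)$, where $P_+=E-p-E_0(g)$. From \eqref{eq:main} and \eqref{eq:scaling},
\begin{equation}\label{eq:Pplus}
P_+=\CE L\int_y^1dy'\,\zeta\big(\sqrt{y'}L\big).
\end{equation}
At fixed $L$ and $U\to\infty$, equation \eqref{eq:two} then gives
\begin{equation}\label{eq:leading}
\mu^2=\zeta(L)\sum_j\frac{m_j^2}{x_j}\,\big(1+o(1)\big).
\end{equation}
This is the rescaling by $\langle\sigma\rangle_L$ found in \cite{EFT,LC}. For one particle, $u_1=2\pi n+\CO(1/n)$, and the next term of \eqref{eq:Pplus} yields
\begin{equation}
\mu_a^2=m_a^2\Big(\zeta(L)-\frac{m_a^2}{16\pi\CE}\,\frac{L\zeta'(L)}{n}+\CO(n^{-2})\Big).
\end{equation}
The correction depends on the species, so it does not cancel in mass ratios. On a small circle $\zeta\propto L^{7/4}$, and its relative size is $0.56/n$ for the first particle and $1.48/n$ for the second. Formula \eqref{eq:main} removes this term and all others through order $n^{-5}$.

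The exponent in \eqref{eq:rate} cannot be improved. To see this, take the lightest particle and work to first order in $e^{-m_1L}$. By \eqref{eq:S11}, the leading remainder is $r_1=\frac{\varphi_7}{7}e^{7(\theta-\theta_1)}$. It raises $E-p$, and hence $\CE L(1-y)$, by $m_1\int\frac{d\theta}{2\pi}\,r_1\,e^{-\theta-m_1L\cosh\theta}$. Multiplying by $m_1e^{\theta_1}\simeq2p$,
\begin{equation}
\frac{\Mh^2}{m_1^2}-1\simeq\frac{\varphi_7}{7\pi}\,K_6(m_1L)\Big(\frac{m_1}{2p}\Big)^6,\qquad \varphi_7=9.79\ldots,
\end{equation}
where $K_6$ is the modified Bessel function.

\subsection{The $E_8$ masses at zero volume}

Since \eqref{eq:rate} is uniform, we can take $gR^{15/8}\to0$ at fixed $n$. In this limit $L(E-p)\to-\pi/12$, so the state becomes a purely chiral descendant of the identity at level $n$. There are finitely many such states, and they are split at second order in $g$. Write the second order Hamiltonian on them as $W_n$ times the second order vacuum energy. If $\rho$ is an eigenvalue of $W_n$, then \eqref{eq:main} becomes
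\begin{equation}\label{eq:zero}
y=\rho^{8/15},\qquad
\frac{\Mh^2}{\CE}=(1-y)\Big(4\pi n+\frac{\pi}{12}\,\frac{1-y}{y}\Big).
\end{equation}
Using the infinite-boost relation \eqref{eq:leading} at the same $n$ would instead give the estimate $\mu^2/(\zeta\CE)=\frac{32\pi n}{15}(1-\rho)$.

We compute $W_n$ in appendix \ref{app:pert}, using only CFT correlators. For $n=2,3$ there is a single state, and for $n=4,5$ there are two, so no truncation is involved. Table \ref{table} evaluates these closed-form expressions. The agreement with the exact values is a check of both the TBA input and the derivation above.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c||c|c|c|}
\hline
$n$ & $\rho_1$ & $\mu_1^2/(\zeta\CE)$ & $\Mh_1^2/\CE$ & $\rho_2$ & $\mu_2/\mu_1$ & $\Mh_2/\Mh_1$\rule{0pt}{2.8ex}\\
\hline
2 & $19/124$ & 11.35 & 16.17571 & & & \\
3 & $512/1457$ & 13.04 & 16.20044 & & & \\
4 & 0.48323949 & 13.85 & 16.19996 & 0.0412329 & 1.362 & 1.611\\
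5 & 0.57227083 & 14.33 & 16.19995 & 0.1249829 & 1.430 & 1.619\\
\hline
exact & & 16.20 & 16.19995 & & 1.618 & 1.618\\
\hline
\end{tabular}
\caption{Estimates of $m_1^2/\CE$ and $m_2/m_1$ at zero volume, from the eigenvalues $\rho_1>\rho_2$ of $W_n$. The $\mu$ columns use the infinite-boost relation and the $\Mh$ columns use \eqref{eq:zero}.}
\label{table}
\end{table}

\subsection{The $c$-function in boosted frames}

We now turn to the main observable of \cite{Boost}. Let $|\Omega\rangle$ be the vacuum and $\Theta$ the trace of the stress tensor. A unit-normalized eigenstate $|i\rangle$, with momentum $p$ and energy $\omega_i=E_i-E_0$, contributes
\begin{equation}\label{eq:ci}
c_i=\frac{24\pi\,\omega_iL}{\mu_i^4}\,\big|\langle\Omega|\Theta|i\rangle\big|^2
\end{equation}
to the $c$-function. Let $c(\mu)$ denote the infinite volume $c$-function. We will show that for every fixed $g$ and $L$,
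\begin{equation}\label{eq:cfun}
\lim_{n\to\infty}\sum_{\Mh_i\le\mu}c_i=c(\mu),\qquad
\lim_{n\to\infty}\sum_{\mu_i\le\mu}c_i=c\Big(\frac{\mu}{\sqrt{\zeta(L)}}\Big),
\end{equation}
wherever the right-hand sides are continuous. The first sum runs over levels for which $y$ exists. In particular, the contribution of each stable particle tends to its infinite volume value, as was seen numerically in \cite{Boost,EFT} and explained in \cite{EFT} by the conjectured form of the lightcone Hamiltonian.

Energies alone do not determine matrix elements, so we assume three further standard properties of the model.
\begin{enumerate}
\item There are commuting local charges $Q_s$ for all $s$ coprime to $30$ \cite{ZamE8}. Their eigenvalues are $\sum_j\chi^{(s)}_{a_j}e^{s\theta_j}$ plus a fixed combination of the integrals $\int d\theta\,e^{s\theta}\CL_a$, as in \cite{BLZ}. Here $\chi^{(s)}=\chi^{(s+60)}$ is an eigenvector of $I_{ab}$ with eigenvalue $2\cos\frac{\pi s}{30}$.
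\item At short distances, correlators are given by an OPE whose coefficients are independent of $L$ and are power series in $g$ \cite{ZamOPE}. At spacelike separation they are smooth.
\item All levels have $P_+\ge0$. As $n\to\infty$, the levels with bounded $\mu$ are among those of section \ref{sec:TBA}, with a bounded number of particles and $U\to\infty$.
\end{enumerate}
The idea is that the joint distribution of the charges in the state created by the stress tensor is a short distance quantity, and that this distribution determines the particle content.

As in \cite{EFT}, it is convenient to use the component $T=\frac14(T^{00}+2T^{01}+T^{11})$. Conservation reads $(\partial_\tau+\partial_x)T=-\frac14(\partial_\tau-\partial_x)\Theta$, with $\tau$ the time, and so
\begin{equation}\label{eq:w}
c_i=\frac{16\,\omega_ip^3}{(\omega_i+p)^4}\,w_i,\qquad w_i\equiv\frac{24\pi L}{p^3}\big|\langle\Omega|T|i\rangle\big|^2 .
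\end{equation}
The prefactor tends to one for bounded $\mu_i$. Call $\gamma=\{(a_j,x_j)\}$ a configuration, and set
\begin{equation}
M^2(\gamma)=\sum_j\frac{m_j^2}{x_j},\qquad q_s(\gamma)=\sum_j\chi^{(s)}_{a_j}\Big(\frac{x_j}{m_j}\Big)^s .
\end{equation}
On the line, the form factors of $\Theta$ define a finite, boost invariant measure $dc(\gamma)$, with $c(\mu)=\int_{M\le\mu}dc$. On the circle, let $q_{s,i}$ be the eigenvalue of $(Q_s-\langle Q_s\rangle_\Omega)/(2p)^s$. The integrals in property 1 stay bounded by \eqref{eq:apriori}. Therefore $q_{s,i}-q_s(\gamma_i)\to0$ for levels of bounded mass.

\paragraph{The moments of the charges do not depend on the volume.}
Choose a smooth, compactly supported $\tilde\phi$ whose Fourier transform $\phi(k)=\int d\tau\,\tilde\phi(\tau)e^{-ik\tau}$ is nonnegative, with $\phi(0)=1$. The operator $X=[Q_{s_1},\ldots[Q_{s_l},T]\ldots]$ is local and has dimension $2+S$, where $S=s_1+\cdots+s_l$. Inserting a complete set of states gives
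\begin{equation}\label{eq:moments}
\sum_iw_i\,\phi\Big(\frac{P_{+,i}}{p}\Big)q_{s_1,i}\cdots q_{s_l,i}
=\frac{24\pi}{p^2(2p)^S}\int d\tau\,dx\,\tilde\phi(p\tau)\,e^{ip(\tau-x)}\langle\Omega|T(\tau,x)X(0)|\Omega\rangle .
\end{equation}
Only $|\tau|\lesssim1/p$ contributes. Outside a fixed neighborhood of $x=0$ the correlator is smooth, so that region contributes less than any power of $1/p$. Inside it we use the OPE. The identity term at order $g^0$ is homogeneous of degree $-4-S$ and gives a constant independent of $L$. Every other term carries a factor $g^j\langle O\rangle_L$ of positive mass dimension, and is suppressed by the corresponding power of $p$.

The same argument applies on the line. There, by \eqref{eq:w} and dominated convergence, the left-hand side tends to $\int dc\,q_{s_1}\cdots q_{s_l}$. This is therefore the limit for every $L$. Each $q_s(\gamma)$ is bounded, so the limiting moments determine a unique distribution. It follows that the joint distribution of the $q_{s,i}$, with weights $w_i\phi$, converges weakly to that of the $q_s(\gamma)$ under $dc$.

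\paragraph{No weight escapes to infinite mass.}
Take $l=0$ in \eqref{eq:moments} and insert a factor $2pP_{+,i}$. By conservation, this replaces $X$ with a multiple of $p(\partial_\tau-\partial_x)\Theta$. An OPE term whose factor $g^j\langle O\rangle_L$ has dimension $d$ now contributes $\CO(p^{2-d})$. Since $\Theta\propto g\sigma$, we have $j\ge1$. For $j=1$ the operator $O$ must be $\mathbb Z_2$ odd, so $d\ge\frac{15}{8}+\frac18=2$, and for $j\ge2$ we have $d\ge\frac{15}{4}$. The sum is therefore bounded in $n$. Its terms are nonnegative, so the levels with $2pP_+>B$ have total weight $\CO(1/B)$.

By property 3 and \eqref{eq:leading}, the remaining levels have configurations with bounded $M^2$, and these form a compact set. Every sequence $n\to\infty$ thus has a subsequence along which the weights converge to a measure $dc'$ on configurations. By the previous step, the charges have the same joint distribution under $dc'$ as under $dc$.

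\paragraph{The charges determine the configuration.}
Suppose two configurations have the same $q_s$ for all $s$. Let $\beta$ run over the finitely many values of $x_j/m_j$ in either one, and let $d_a(\beta)$ be the difference between their numbers of particles of species $a$ at that value. For each exponent $s=1,7,\ldots,29$ of $E_8$,
\begin{equation}
\sum_\beta\beta^{s+60k}\sum_a\chi_a^{(s)}d_a(\beta)=0,\qquad k=0,1,2,\ldots .
\end{equation}
This is a Vandermonde system, so the inner sum vanishes for each $\beta$. The eight vectors $\chi^{(s)}$ form a basis, and hence $d_a(\beta)=0$.

The map from configurations to charges is therefore continuous and injective, which forces $dc'=dc$. Finally, \eqref{eq:multi} and \eqref{eq:leading} show that $\Mh_i^2$ and $\mu_i^2/\zeta$ both approach $M^2(\gamma_i)$ for bounded $\mu_i$. A bound on $\Mh_i$ implies a bound on $\mu_i$, by \eqref{eq:Pplus} and $\Mh^2\ge2p\,\CE L(1-y)$. This gives \eqref{eq:cfun}.

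Note that \eqref{eq:ci} uses the true vacuum energy. If the vacuum energy is instead adjusted so that $\mu_1=m_1$, as in \cite{Boost}, the limit of the first contribution is multiplied by $\zeta(L)^2$. This is consistent with the loss of accuracy seen there at small $g$.

\section{Discussion}\label{sec:discussion}

We have seen that a fast particle affects the vacuum of the magnetic Ising model in a very simple way. It shortens the circle by a factor $y$ for the fluctuations that move along with it, which is equivalent to reducing the coupling. Linearizing in $1-y$ produces the factor of $\langle\sigma\rangle_L$ in the lightcone Hamiltonian of \cite{EFT,LC}. Keeping the full function $E_0(g)$ removes the volume dependence through order $n^{-5}$, because the model has no conserved charge with spin between one and seven.

Several questions remain. Our results concern the untruncated Hamiltonian and rest on the inputs stated above. We have not estimated truncation errors, although the freedom to use a small circle places the computation where TCSA converges best. For the $c$-function we have found the limit but not a rate of convergence. Most importantly, we have not treated the non-integrable theory with both thermal and magnetic couplings. The definition \eqref{eq:main} involves only energy levels, so it would be interesting to know whether a version of it improves boosted truncation there as well.

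\appendix

\section{Technical Details of the Error Estimate}\label{app:error}

In this appendix we prove \eqref{eq:bounds}, by trapping the excited-state solution between two members of the family \eqref{eq:family}. We use the contraction property of the kernel $\CK$, which also underlies the proof in \cite{HR} that the vacuum TBA has a unique solution.

Set $t=\theta+\log(m_1L/2)$, $\hat m_a=m_a/m_1$ and $\lambda=(m_1L/2)^2$. The driving term of \eqref{eq:family} becomes $\hat m_a(ye^t+\lambda e^{-t})$, the cutoff is at $e^t=U$, and $|r_a|\le C(e^t/U)^7$. We extend $\epsilon$ to all $t$ by \eqref{eq:absorbed}, with $r=0$ beyond the cutoff. Then $\CL=\log(1+e^{-\epsilon})-\ell$, where $\ell$ is the part of the logarithm beyond the cutoff. Inequalities below hold for each component, and no constant depends on $\lambda$.

\paragraph{The difference of two solutions.}
Let $\frac12\le y\le\frac32$. We have $N\CL\ge0$, $y_0=1-\CO(1/U)$ and $|r|\le Ce^t/U$. For large $U$ it follows that
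\begin{equation}\label{eq:apriori}
\epsilon_a,\ \epsilon_a^y\ \ge\ \tfrac12e^t+\lambda e^{-t}.
\end{equation}
Define
\begin{equation}
v=\epsilon^y-\epsilon+r,\qquad f=\int_0^1\frac{d\alpha}{1+e^{\alpha\epsilon^y+(1-\alpha)\epsilon}},\qquad
\psi=\hat m\,\min(e^{7t},1).
\end{equation}
Then $\CL^y-\CL=-fv+\tilde r$, where $\tilde r=fr+\ell$. By \eqref{eq:apriori},
\begin{equation}\label{eq:rtilde}
0<f\le e^{-e^t/2},\qquad |\tilde r|\le CU^{-7}e^{7t}e^{-e^t/2}\le CU^{-7}\psi .
\end{equation}
Subtracting the two TBA equations gives
\begin{equation}\label{eq:v}
v=(y-y_0)\,\hat me^t+N(\CL^y-\CL),
\end{equation}
in which the last term is bounded. From \eqref{eq:universal} we have $(1-\CK)N=\CK$ and
\begin{equation}\label{eq:eigen}
\CK\big(\hat me^{\nu t}\big)=\frac{\cos(\pi/30)}{\cos(\pi\nu/30)}\,\hat me^{\nu t},\qquad|\nu|<15 .
\end{equation}
Applying $1-\CK$ to \eqref{eq:v} therefore gives $v=\CT v+\CK\tilde r$, where $\CT w\equiv\CK\big((1-f)w\big)$.

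The operator $\CT$ preserves positivity. By \eqref{eq:eigen} with $\nu=0$, it has norm at most $\cos\frac{\pi}{30}<1$ with respect to $\|w\|=\sup_{a,t}|w_a|/\hat m_a$. Hence $G=\sum_{j\ge0}\CT^j\CK$ is bounded and preserves positivity. The function
\begin{equation}\label{eq:Z}
Z=\hat me^t-G\big(f\hat me^t\big)=\lim_{j\to\infty}\CT^j\big(\hat me^t\big)
\end{equation}
satisfies $\CT Z=Z$ and $0\le Z\le\hat me^t$. We conclude that
\begin{equation}\label{eq:solution}
v=(y-y_0)Z+G\tilde r ,
\end{equation}
since the difference between the two sides is bounded and fixed by $\CT$.

\paragraph{A uniform bound on $f$.}
Applying $1-\CK$ to \eqref{eq:family} gives $\epsilon^y=\CK\log(1+e^{\epsilon^y})$. The right-hand side is monotone in $\epsilon^y$, and is a contraction on constant vectors. Iterating from $\epsilon^y\ge0$ shows that $\epsilon^y$ lies above the constant solution. This solution is \cite{KM}
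\begin{align}
e^{\epsilon_a}={}&2+2\sqrt2,\quad 5+4\sqrt2,\quad 11+8\sqrt2,\quad 16+12\sqrt2,\nonumber\\
&42+30\sqrt2,\quad 56+40\sqrt2,\quad 152+108\sqrt2,\quad 543+384\sqrt2,
\end{align}
so $e^{\epsilon^y}>4.8$. For $e^t\le4$, equation \eqref{eq:solution} at $y=y_0$ gives $|\epsilon-\epsilon^{y_0}|\le CU^{-7}$. For $e^t\ge4$, equation \eqref{eq:apriori} gives $\epsilon\ge2$. At large $U$ we thus have $e^\epsilon\ge4$ everywhere, and
\begin{equation}\label{eq:f}
1-f\ge\tfrac45 .
\end{equation}

\paragraph{Comparison of the two terms in \eqref{eq:solution}.}
We claim that $G\psi\le CZ$. By \eqref{eq:eigen}, as $t\to-\infty$ the ratio $\CK\psi/\psi$ tends to $\cos\frac{\pi}{30}/\cos\frac{7\pi}{30}=1.338\ldots$. Fix $t_1$ such that it exceeds $1.3$ for $t\le t_1$. In that region, \eqref{eq:f} gives
\begin{equation}\label{eq:sub}
\CT\psi-\psi\ge\Big(\frac45-\frac1{1.3}\Big)\CK\psi\ge\frac1{40}\CK\psi .
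\end{equation}
Next, \eqref{eq:Z} gives $Z\ge\hat m(e^t-C)$, so $Z\ge\hat m$ beyond some fixed value of $t$. Since $Z=\CT Z\ge\frac45\CK Z$, the ratio $Z/\hat m$ is bounded below by a positive constant on all of $t\ge t_1$.

We can therefore choose a constant $A$ such that
\begin{equation}
D=G\psi+40\psi-AZ
\end{equation}
is nonpositive for $t\ge t_1$. For $t\le t_1$, equation \eqref{eq:sub} and $\CT G=G-\CK$ give $D\le\CT D$. The positive part of $D$ is then bounded and obeys $D_+\le\CT D_+$ everywhere. Since $\|\CT\|<1$, it vanishes, which proves the claim. With \eqref{eq:rtilde} and \eqref{eq:solution}, we obtain
\begin{equation}\label{eq:sandwich}
\big|v-(y-y_0)Z\big|\le C_1U^{-7}Z ,
\end{equation}
where $C_1$ is independent of $y$ and $\lambda$.

\paragraph{The energy.}
Let $t\to-\infty$ in \eqref{eq:v}. The kernel behaves as $N_{ab}(\theta)\simeq m_am_be^{-|\theta|}/(4\pi\CE)$, and \eqref{eq:apriori} allows us to take the limit under the integral. Using \eqref{eq:Jy} and \eqref{eq:Eminus},
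\begin{equation}
\lim_{t\to-\infty}\frac{v_a}{\hat m_ae^t}=y-y_0+\frac{J_-^y-J_-}{\CE L}=\frac{E-p-E_0(gy^{15/16})}{\CE L}\,.
\end{equation}
By \eqref{eq:sandwich}, this is nonnegative at $y=y_0+C_1U^{-7}$ and nonpositive at $y=y_0-C_1U^{-7}$. It therefore vanishes at some $y$ in between, which is the first bound in \eqref{eq:bounds}. At this $y$ we have $|v|\le2C_1U^{-7}\hat me^t$, and \eqref{eq:rtilde} gives the second bound:
\begin{equation}
L\,|J_+^y-J_+|\le\sum_a\hat m_a\int\frac{dt}{\pi}\,e^t\big(f_a|v_a|+|\tilde r_a|\big)\le CU^{-7}.
\end{equation}

This argument used the excited state only through \eqref{eq:absorbed} and \eqref{eq:Eminus}. The exponentially small terms dropped in section \ref{sec:TBA} are located at $\theta>\theta_c$ and act through the same expansion \eqref{eq:tail}. They shift $y_0$ by the same amount in both equations and add to $r_a$, so they are not amplified at small $L$.

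\section{Technical Details of Second Order Perturbation Theory}\label{app:pert}

In this appendix we compute the matrices $W_n$, with $R=1$ and $\Delta=1/8$. Let $|i\rangle$ and $|j\rangle$ be chiral descendants of the identity at level $n$. All intermediate states lie higher in energy by at least $\Delta$. The second order Hamiltonian is therefore $-g^2\int_0^\infty d\tau\int_0^{2\pi}\frac{dx}{2\pi}\langle i|\sigma(\tau,x)\sigma(0)|j\rangle$, where $\tau$ is now Euclidean time. With $z=e^{-\tau+ix}$,
\begin{equation}
\langle i|\sigma(\tau,x)\sigma(0)|j\rangle=\frac{|z|^{\Delta}}{|1-z|^{2\Delta}}\,F_{ij}\,.
\end{equation}
The function $F_{ij}$ is a Laurent polynomial in $z$, and exchanging the two spins shows that it is invariant under $z\to1/z$ (see also \cite{LC}). It is thus a polynomial in $\xi=(1+z)^2/(4z)$. The vacuum has $F=1$, so $W_n$ is the average of $F$ over the unit disk with weight $|z|^{\Delta-2}|1-z|^{-2\Delta}$, with the angular integral done first.

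By the symmetry $z\to1/z$, the disk can be replaced by the plane. We can then average $(1-\xi)^k=\big(-(1-z)^2/4z\big)^k$ using the complex beta integral
\begin{equation}
\int d^2z\,z^{a-1}\bar z^{\bar a-1}(1-z)^{b-1}(1-\bar z)^{\bar b-1}
=\frac{\pi\,\Gamma(a)\Gamma(b)\Gamma(1-\bar a-\bar b)}{\Gamma(1-\bar a)\Gamma(1-\bar b)\Gamma(a+b)}\,,
\end{equation}
with $\bar a=\Delta/2$, $a=\bar a-k$, $\bar b=1-\Delta$ and $b=\bar b+2k$. It converges absolutely for $k<\Delta<k+1$. The angular-integrated expression is analytic for $0<\Delta<k+1$, so we may continue to $\Delta=1/8$. The result is
\begin{equation}\label{eq:beta}
\big\langle(1-\xi)^k\big\rangle=\frac{(7/16)_k}{(15/16)_k},\qquad\text{equivalently}\qquad
\big\langle\xi^k\big\rangle=\frac{(1/2)_k}{(15/16)_k},
\end{equation}
where $(a)_k$ is the Pochhammer symbol.

For $n\le7$, an orthonormal basis is given by the two-fermion states $|kl\rangle=\psi_{-k-1/2}\psi_{-l-1/2}|0\rangle$, with $k>l\ge0$ and $k+l+1=n$. In the presence of spins at $z_1$ and $z_2$, the fermion obeys Wick's theorem with propagator \cite{CFT}
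\begin{equation}
\frac{1}{2(w-w')}\left[\sqrt{\frac{(w-z_1)(w'-z_2)}{(w-z_2)(w'-z_1)}}+(w\leftrightarrow w')\right].
\end{equation}
Set $z_1=z^{-1/2}$ and $z_2=z^{1/2}$, and expand around $0$ and $\infty$. This gives
\begin{equation}
F_{kl,k'l'}=B_{kk'}B_{ll'}-B_{kl'}B_{lk'}+A_{kl}A_{k'l'} .
\end{equation}
With $d(w)=(1-2\sqrt\xi\,w+w^2)^{-1/2}$, the generating function of the Legendre polynomials, the contractions are
\begin{align}
\sum_{k,l}B_{kl}w^kw'^l&=\frac{\sqrt\xi\,(1+ww')-w-w'}{1-ww'}\,d(w)d(w'),\\
\sum_{k,l}A_{kl}w^kw'^l&=\frac{\big(1-\sqrt\xi\,(w+w')+ww'\big)d(w)d(w')-1}{w-w'}\,.
\end{align}
In the bases $\{|10\rangle\}$, $\{|20\rangle\}$, $\{|30\rangle,|21\rangle\}$ and $\{|40\rangle,|31\rangle\}$, we find
\begin{align}
F^{(2)}&=\tfrac14(\xi^2+6\xi-3),\qquad F^{(3)}=\xi^3,\\
F^{(4)}&=\frac1{64}\begin{pmatrix}225\xi^4-252\xi^3+14\xi^2+84\xi-7&45(1-\xi)^4\\45(1-\xi)^4&9\xi^4+20\xi^3+110\xi^2-60\xi-15\end{pmatrix},\\
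F^{(5)}&=\begin{pmatrix}\frac14\xi^3(49\xi^2-90\xi+45)&\frac12(1-\xi)^4(1+7\xi)\\[2pt]\frac12(1-\xi)^4(1+7\xi)&\xi^5\end{pmatrix}.
\end{align}
The first two also follow from the Virasoro Ward identities for $L_{-2}|0\rangle$ and $L_{-3}|0\rangle$. Averaging with \eqref{eq:beta} gives $W_2=19/124$, $W_3=512/1457$, and the rational matrices
\begin{equation}
W_4\approx\begin{pmatrix}0.39542939&0.17635767\\0.17635767&0.12904298\end{pmatrix},\qquad
W_5\approx\begin{pmatrix}0.41256961&0.21430805\\0.21430805&0.28468415\end{pmatrix},
\end{equation}
whose eigenvalues appear in Table \ref{table}.

\end{document}
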